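# Complete large-time expansions for random sequential adsorption of dimers with diffusional relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two one-dimensional models of random sequential adsorption of dimers, in which either the dimers or their constituent monomers diffuse at rate $\gamma$. For every $\gamma>0$ we prove that the coverage $\theta(t)$ has an asymptotic expansion to all orders in powers of $t^{-1/2}$ and $\ln t$. The same holds for the probability of every finite pattern. The terms of order $t^{-1/2}$ and $t^{-1}$ are found in closed form. The proof uses rate equations for signed correlation functions, whose iteration gains powers of $t^{-1/2}$ even far from the exactly solvable point.

PACS number(s): 05.70.Ln, 82.20.Mj, 05.50.+q

## Introduction

In random sequential adsorption [1], objects stick to a substrate at random and without overlap, and the process jams before the substrate is full. Diffusion lets the remaining gaps merge, so that filling resumes. For dimers on a line, Privman and Nielaba [2] found a $t^{-1/2}$ approach to full coverage. Gan and Wang [3] computed long short-time series for two such models. These did not reach the asymptotic regime for general $\gamma$, and the $t^{-1/2}$ law was supported by simulations instead.

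The vacancies undergo the reaction $A+A\to\emptyset$. This reaction is solvable when it is instantaneous [4], which corresponds to monomer diffusion at $\gamma=1/2$ [5]. Its correlations are then Pfaffians [6,7], and recent exact work concerns the same setting [8]. For other reaction rates, the renormalization group predicts a universal leading amplitude [9], and closure approximations describe the crossover in the related coagulation process [10]. Eisenberg and Baram [11] obtained a large-time series for infinitely fast deposition by replacing the model with a solvable one.

The present work derives the complete large-time expansion of the models themselves. Put $h=1$ for monomer diffusion and $h=2$ for dimer diffusion.

**Theorem.** *For either model and every $\gamma>0$ there are polynomials $P_1,P_2,\dots$ such that, for every $N$,*
$$1-\theta(t)=\sum_{j=1}^N t^{-j/2}P_j(\ln t)+o(t^{-N/2}).\tag{1}$$
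*The first two are the constants*
$$P_1=\frac1{h\sqrt{8\pi\gamma}},\qquad P_2=\frac{2h\gamma-1}{2\pi h^2\gamma}.\tag{2}$$
*The probability of every finite pattern containing an empty site also has an expansion of the form (1). These expansions may be differentiated term by term any number of times.*

Section I defines the models and states two a priori estimates. Section II sets up the rate equations, Section III proves the expansion, and Section IV computes (2). Section V concludes. The appendices prove the auxiliary lemmas.

## I. The models

The lattice $\mathbb Z$ is initially empty. A dimer lands on each pair of adjacent empty sites at rate 1. In the *diffusive dimer model*, each dimer moves by one site at rate $\gamma$ in each direction, subject to exclusion. In the *diffusive monomer model*, the monomers do so separately.

We call the vacancies *particles*, and two particles on adjacent sites a *contact*. Time is measured from now on in units of $1/\gamma$. A particle then jumps by $\pm h$ at rate 1 in each direction, unless it has a contact on that side. Each contact annihilates at rate $k=1/\gamma$.

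The particle starting at $x$ carries the sign $\varepsilon=(-1)^x$. Consecutive survivors always have opposite signs. For $h=2$ the sign also gives the parity of the current site. A shift by two sites preserves the law of the process, and a shift by one reverses all signs.

We write $A\prec B$ if $|A|\le C_\delta t^\delta B$ for every $\delta>0$. A quantity is *negligible* if it is $O(t^{-K})$ for every $K$. Constants may depend on $k$ and on the number of particles considered. Let
$$W_n=\{x\in\mathbb Z^n:x_1<\dots<x_n\},\qquad \Omega_t(x)=\prod_{i<j}\min\Big\{1,\frac{|x_j-x_i|}{\sqrt t}\Big\}.$$
The following estimates, for $t\ge1$, are proved in Appendix A.

**Lemma 1.** *Uniformly in $x\in W_n$, the probability of particles at $x_1,\dots,x_n$ at time $t$ is $\prec t^{-n/2}\Omega_t(x)$.*

**Lemma 2.** *Fix $\delta,K>0$. The signed configurations at time $t$ on two half-lines at distance $g\ge t^{1/2+\delta}$ are independent up to a total variation error $O(g^{-K})$.*

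## II. Rate equations

For a tuple $x\in W_n$ of particles, not necessarily consecutive, define $z(x)\in W_n$ by
$$z_1=\lfloor x_1/h\rfloor,\qquad z_{j+1}-z_j=\lceil (x_{j+1}-x_j)/h\rceil .$$
The vector $x-hz(x)$ depends only on the signs $\varepsilon_1,\dots,\varepsilon_n$ of the tuple.

A *weight* $w$ is a monomial in these signs. It has type 0 if $w=\varepsilon_1\cdots\varepsilon_n$, type 1 if $w=\varepsilon_2\cdots\varepsilon_n$, and type 2 otherwise. Set
$$\Psi_w(z,t)=\mathbb E\sum_{x:\,z(x)=z}w,\qquad \langle f,\Psi_w\rangle=\sum_{z\in W_n}f(z)\Psi_w(z).$$

Let $H$ generate symmetric exclusion on $W_n$, with unit jump rates and killing at rate $k$ for each gap equal to 1. This is the XXZ operator familiar from reaction-diffusion theory [12].

A *vertex* maps functions on $W_n$ to functions on some $W_m$, $m>n$, by
$$Vf(y)=1_{\mathcal C}(y)f(\bar y+e)\quad\text{or}\quad Vf(y)=1_{\mathcal C}(y)\,[f(\bar y+e)-f(\bar y+e')].\tag{3}$$
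Here $\bar y$ is $y$ with $m-n$ specified coordinates deleted, and $e,e'$ are fixed vectors. The set $\mathcal C$ fixes some gaps to be 1 and bounds some differences from below, so that the arguments of $f$ lie in $W_n$. At least one deleted coordinate is fixed at distance 1 from a kept one. Each of the others lies between kept coordinates or at a fixed distance from one.

A vertex is *small* if it has the second form in (3), or if it is a *double contact*. The latter means that a deleted coordinate is fixed at distance 1 from both its neighbors.

**Lemma 3.** *For each weight there is a finite family of vertices with*
$$\frac d{dt}\langle f,\Psi_w\rangle=\langle Hf,\Psi_w\rangle+\sum_Vc_V\langle Vf,\Psi_{w_V}\rangle .\tag{4}$$
*For every vertex that is not small, $w_V$ has lower type than $w$.*

*Proof.* Apply the generator to $\sum_x wf(z(x))$ and subtract $\sum_x w\,Hf(z(x))$. Two kinds of terms remain.

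First, for $h=2$, a gap $x_{j+1}-x_j=2$ contributes $+kwf$. The middle site necessarily holds a particle. Adjoining it to the tuple gives a double contact.

Second, a member $x_j$ in contact with a particle outside the tuple contributes $-w(\nabla f+kf)$. Here $\nabla f$ is the increment that $H$ assigns to the blocked jump. Adjoin the outside particle. The term with $\nabla f$ is small.

The enlarged tuple, with reduced coordinates $y$, arises from two tuples $x^L,x^R$, which contain the left and right member of the contact respectively. Both $z(x^L)$ and $z(x^R)$ differ from $\bar y$ by vectors depending only on the signs. Any function of the signs is a combination of weights. Thus, up to small vertices, the killing terms sum to
$$-k\,[w(x^L)+w(x^R)]\,f(\bar y).$$
The bracket vanishes if $w$ contains $\varepsilon_j$. Nothing is therefore left for type 0. For type 1 only $j=1$ remains, and the bracket is $-2$ times the type 0 weight of the enlarged tuple.

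For type 2 we use
$$\varepsilon_{l+1}=-\varepsilon_l-2S_l,$$
where $S_l$ is the sum of the signs of all particles strictly between members $l$ and $l+1$. Eliminating signs from right to left writes any function of the signs as
$$\sum_I(\alpha_I+\beta_I\varepsilon_1)\prod_{l\in I}S_l .$$
Apply this to the bracket multiplied by the product of all signs of the enlarged tuple. Each term adjoins one particle in every gap $l\in I$ and gives a weight of type 0 or 1. Passing to the reduced coordinates of the larger tuple again costs only difference vertices.

Finally, for $h=2$ a reduced gap equal to 1 includes the original gap 2 as well as a contact. Subtracting that case and adjoining its middle particle gives a double contact. ∎

The propagator has the following structure, proved in Appendix B.

**Lemma 4.** *Put $L=\sqrt{1+\tau}$. The kernel of $e^{\tau H}$ is $p_\tau+R_\tau$, where $p_\tau$ solves $\partial_\tau p=Hp$ in each variable and*
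$$p_\tau(z,y)=L^{-n}\sum_{\pi\in\mathfrak S_n}K_\pi\Big(\frac1L,\frac{\pi z-y}L\Big).\tag{5}$$
*Each $K_\pi$ is a smooth family of Schwartz functions indexed by $[0,1]$, and $K_\pi(0,\cdot)$ is $\operatorname{sgn}\pi$ times the heat kernel at time 1. For real $y$ and all $\alpha,K$,*
$$|\partial_y^\alpha p_\tau(z,y)|\le C\,\Omega_{1+\tau}(z)L^{-n-|\alpha|}\sum_\pi\Big(1+\frac{|\pi z-y|}L\Big)^{-K}.\tag{6}$$
*The remainder is a finite sum of functions $R^I(\tau,g_I,y-z)$, where $g_I$ is a subset of the gaps of $z$. These functions and their $\tau$-derivatives decrease rapidly in all arguments.*

Define
$$\|f\|_q=\sum_z|f(z)|\,t^{-n/2}\Omega_t(z)(1+|z|/\sqrt t)^q .$$
Lemma 1 gives $\langle f,\Psi_w(s)\rangle\prec\|f\|_0$ for $t/2\le s\le t$. For $\tau\le t$ and a suitable $q'$ we also have
$$\|Ve^{\tau H}f\|_q\le\frac{C\kappa_V(\tau)}t\|f\|_{q'},\qquad
\kappa_V(\tau)=\begin{cases}(1+\tau)^{-1/2},&V\text{ small},\\ 1,&\text{otherwise}.\end{cases}\tag{7}$$
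Indeed, the propagator preserves the norm up to a constant, by (6) and
$$\min(1,d/L)\,\min\big(1,(d+L)/\sqrt t\big)\le C\min(1,d/\sqrt t).$$
The deleted contact partner supplies the factor $1/t$. Summing over each further deleted coordinate costs at most a polynomial in $|\bar y|/\sqrt t$. A difference gains $1/L$ by (6), and a double contact gains at least $t^{-1/2}$.

Thus, in Duhamel's formula
$$\langle f,\Psi_w(t)\rangle=\langle e^{TH}f,\Psi_w(t-T)\rangle+\sum_Vc_V\int_0^T\langle Ve^{\tau H}f,\Psi_{w_V}(t-\tau)\rangle\,d\tau,\tag{8}$$
each small vertex gains $t^{-1/2}$ after integration. By Lemma 3, among any three successive vertices at least one is small.

## III. Large-time expansions

### A. The induction

A *face* is a subset of $W_n$ in which $z_1$ and some gaps are fixed, and the parities of the remaining *free* gaps $g$ are prescribed. Put
$$\nu=n-\#\{\text{free gaps}\}+\#\{\text{pairs }i<j\text{ at fixed distance}\}.$$
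For a Schwartz function $\varphi$, define the *face observable*
$$O_t(\varphi)=t^{\nu/2}\sum_{z\in\text{face}}\varphi(g/\sqrt t)\,\Psi_w(z,t).\tag{9}$$
It has *precision $N$* if there are finitely many tempered distributions $D_{jm}$ such that, for every $\delta>0$,
$$O_t(\varphi)=\sum_{0\le j<N}\sum_m t^{-j/2}(\ln t)^mD_{jm}(\varphi)+O(t^{-N/2+\delta}),\tag{10}$$
with the error constant bounded by a Schwartz seminorm of $\varphi$.

We show that all face observables have every precision. Pattern probabilities are finite combinations of the $\Psi_w$ with all gaps fixed, so this proves their expansions, including (1). Their time derivatives are again finite combinations of pattern probabilities. Integrating the expansions of those derivatives justifies termwise differentiation.

Lemma 1 gives precision 0. Suppose all face observables have precision $N$. We prove precision $N+1$ for types 0, 1 and 2 in turn, for all $n$ at once. We may therefore assume precision $N+1$ for every type lower than that of $w$.

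### B. Late times

Let $f$ be the test function in the sum (9), so that $\|f\|_q=O(t^{-\nu/2})$. Put
$$M=3(N+1),\qquad \Lambda^2=\frac t{2M+2},\qquad T=\Lambda^2-1,$$
and iterate (8) $M$ times. All times stay in $[t/2,t]$. By (7), the terms with $M$ vertices are $\prec t^{-(\nu+N+1)/2}$.

In the other terms $R_T$ is negligible. Writing $p_Tf=\sum_zf(z)p_T(z,\cdot)$, we are left with
$$\int_{[0,T]^r}\langle\Phi,\Psi_{w'}(s)\rangle\,d\tau,\qquad
\Phi=p_TV_re^{\tau_rH}\cdots V_1e^{\tau_1H}f,\tag{11}$$
where $r<M$ and $s=t-T-\sum_i\tau_i$. By (6) and (7), each Schwartz seminorm of $\Phi(\sqrt t\,\cdot)$ is at most
$$Ct^{-\nu/2}\prod_i\frac{\kappa_{V_i}(\tau_i)}t .$$
The function $\Psi_{w'}$ is invariant under even translations. By Poisson summation, the sum of $\Phi$ over these translations may be replaced by an integral with negligible error. This turns $\langle\Phi,\Psi_{w'}(s)\rangle$ into a sum of face observables with no fixed gaps.

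Suppose $r\ge1$. Then either some vertex is small, or $w'$ has lower type than $w$. In both cases we may substitute the expansions (10) at a total cost $\prec t^{-(\nu+N+1)/2}$. What remains is an explicit lattice sum. We expand it by ordering its scales, following Hepp [13].

**Lemma 5.** *Let $1=L_0\le L_1\le\dots\le L_{l+1}=\Lambda$ and $u_i=L_i/L_{i+1}$. Let $\ell_0,\dots,\ell_l$ be integer linear maps on $\mathbb Z^d$, and let $\ell_{l+1}$ be the identity. Consider*
$$\Sigma=\sum_{x\in\mathbb Z^d}\mathcal K(u;\ell_0x/L_0,\dots,\ell_{l+1}x/L_{l+1}).$$
*Suppose $\mathcal K$ is smooth for $u\in[0,1]^{l+1}$, and all its derivatives decrease rapidly in the displayed spatial arguments, uniformly for real $x$. Multiply $\Sigma$ by integer powers of the $L_i$ and integrate over $L_1,\dots,L_l$. The result has a complete expansion in integer powers of $\Lambda$, with coefficients polynomial in $\ln\Lambda$.*

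The proof is in Appendix C. To apply the lemma, write every propagator as in Lemma 4. The factor $K_\pi$ has scale $L=\sqrt{1+\tau}\in[1,\Lambda]$, and $d\tau=2L\,dL$. The factors $R^I$, which are smooth in $1/L$, and the equality constraints have spatial scale 1. Interpolate them by Schwartz functions. The parity conditions on $f$ are handled by parametrizing the corresponding sublattice.

For the inequalities, including those defining $W_m$, choose a smooth $\Theta$ equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. For integer $v$,
$$1_{v>0}=\Theta(v/\Lambda)+\int_1^\Lambda\frac vL\,\Theta'(v/L)\,\frac{dL}L .$$

The resulting product decreases rapidly in all coordinates divided by $\Lambda$. This is because $f$ localizes the first tuple, the propagators link successive tuples, and the constraints confine the deleted coordinates. Moreover $s/t$ is smooth in the scale ratios and bounded away from zero.

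Splitting according to the order of the scales, Lemma 5 gives a complete expansion. This settles all terms with $r\ge1$.

### C. Early times

For $r=0$, put $f_s=p_{t-s}f$ and continue back to time 1:
$$\langle f_{t-T},\Psi_w(t-T)\rangle=\langle f_1,\Psi_w(1)\rangle+\sum_Vc_V\int_1^{t-T}\langle Vf_s,\Psi_{w_V}(s)\rangle\,ds.\tag{12}$$
By (5) and Euler–Maclaurin summation, $f_s(\sqrt t\,\cdot)$ has a complete expansion in $t^{-1/2}$. Its coefficients are Schwartz functions, smooth in $s/t$. By (6) it starts no earlier than $t^{-\nu/2}$.

The indicator of $\mathcal C$ is a finite signed sum of indicators fixing gaps. Summing over translations as before gives a factor $\sqrt t$. Up to remainders of arbitrarily high order, the integrand is therefore a combination of terms
$$t^{-i/2}\sum_{y\in\text{face}}\phi(s/t,g/\sqrt t)\,\Psi_{w_V}(y,s),\tag{13}$$
where $i\ge\nu-1$ and the face has index $\nu'\ge3$.

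Let $N'\ge N$ be the precision available for the type of $w_V$. A difference vertex has $i\ge\nu$, a double contact has $\nu'\ge4$, and any other vertex has $N'=N+1$. In every case
$$i-\nu+\nu'+N'\ge N+3.\tag{14}$$

When $s\ll t$, the test function in (13) is much wider than $\sqrt s$, so (10) does not apply directly. For a free gap $j$, let $E_j$ replace a correlation function by the product of the correlation functions on the two sides of that gap. These cuts commute, and
$$\Psi_{w_V}=\sum_J B^J,\qquad B^J=\prod_{j\in J}E_j\prod_{j\notin J}(1-E_j)\,\Psi_{w_V},\tag{15}$$
where $j$ runs over the free gaps. On the face, $B^J$ does not depend on the gaps in $J$. By Lemma 2 it is $O(g^{-K})$ whenever another free gap $g$ exceeds $s^{1/2+\delta}$.

Sum over the gaps in $J$ by Euler–Maclaurin, and put $\lambda=\sqrt{s/t}$. Then (13) becomes a combination of terms
$$t^{-i/2}s^{-\nu'/2}\lambda^{-|J|}\,\mathcal B_s\big(\phi(\lambda^2,\lambda\,\cdot)\big),\tag{16}$$
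with new functions $\phi$ and possibly larger $i$. Here $\mathcal B_s$ is $s^{(\nu'+|J|)/2}B^J$, viewed as a measure in the remaining free gaps divided by $\sqrt s$.

Each cut raises the sum of the indices $\nu$ by one and never raises a type. Hence $\mathcal B_s$ is a signed sum of tensor products of face observables and normalized Riemann sums. It therefore has an expansion (10) of precision $N'$.

**Decay of the coefficients.** The coefficients of this expansion are rapidly decreasing distributions. To see this, test against a unit-width bump $\zeta$ at distance $R$, and take $s\in[R^A,2R^A]$ with $A$ large. Lemma 2 makes $\mathcal B_s(\zeta)$ negligible. Thus
$$\sum_{j<N'}\sum_m s^{-j/2}(\ln s)^mD_{jm}(\zeta)=O(s^{-N'/2+1/8}R^q),$$
with $q$ independent of $A$. Linear independence of the power-logarithm functions on $[1,2]$ gives $D_{jm}(\zeta)=O(R^{q-A/4})$, as claimed. Cutting off at radius $s^{\delta'}$, with $\delta'$ small, now extends (10) for $\mathcal B_s$ to test functions whose derivatives grow polynomially.

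**Integration over $s$.** The main terms of (16) are powers of $t^{1/2}$, $s^{1/2}$ and $\ln s$ times smooth functions of $\lambda$. By Taylor's formula, their integrals have complete expansions.

In the error term, expand $\phi(\lambda^2,\lambda\,\cdot)$ in $\lambda$. By (14) the result has the form
$$t^{-\nu/2}\Big[\sum_{j\le N}\lambda^je_j(s)+O\big(\lambda^{N+1}s^{-(N+3)/2+\delta}\big)\Big].$$
The sum is finite and may include negative $j$. The functions $e_j$ do not depend on $t$ and are $O(s^{-(N+3)/2+\delta})$. The remainder in brackets integrates to $O(t^{-(N+1)/2+\delta})$, and
$$\int_1^{t-T}\lambda^je_j(s)\,ds=t^{-j/2}\int_1^\infty s^{j/2}e_j(s)\,ds+O(t^{-(N+1)/2+\delta}).\tag{17}$$
The unknown early history thus enters only through constants multiplying powers of $t^{-1/2}$.

The first term on the right of (12) has a complete expansion, by (15) at $s=1$ and Taylor's formula. All estimates are continuous in $\varphi$. Any positive power of $t$ in the resulting expansion of $O_t$ must cancel, because $O_t\prec1$. This proves precision $N+1$ and completes the induction.

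## IV. The first two coefficients

Measure lengths in units of $h$, and shift the system by a uniform random amount in $[0,2/h)$ to make it spatially stationary. The particles $X_i$ now jump by $\pm1$, contacts have length $1/h$, and the density is $\rho=h(1-\theta)$. Let $G_t$ be the centered Gaussian density of variance $4t$, and put
$$a=2\gamma-\frac1h,\qquad\rho_0(t)=G_t(0)=\frac1{\sqrt{8\pi t}},\qquad U_t(x)=2\int_0^xG_t .$$

### A. An equation for the density

Let $\sigma(x)$ be the sign of the nearest particle to the left of $x$. This is the usual domain-wall representation. Define
$$Q(f_1,f_2)=\iint\operatorname{sgn}(y-x)f_1(x)f_2(y)[\sigma(x)\sigma(y)-1]\,dx\,dy .$$
Put $F(x)=\int_{-\infty}^xf$ and $\bar F=F(\infty)-F$. Counting the parity of the number of particles between $x$ and $y$ gives
$$Q=-2\sum_{i\le j}c_{ij}\,[F_1(X_i)\bar F_2(X_j)-F_2(X_i)\bar F_1(X_j)],\tag{18}$$
where $c_{ii}=1$ and $c_{ij}=2\varepsilon_i\varepsilon_j$ for $i<j$. We use (18) for compact supports and pass to Schwartz functions by truncation.

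Unrestricted jumps in (18) generate $Q(\Delta f_1,f_2)+Q(f_1,\Delta f_2)$, where $\Delta$ is the unit-step Laplacian. To find the contact correction, let $\sigma^\circ$ be the field with a contact centered at $y$ removed, and set
$$\beta_y(f)=\sigma^\circ(y)\int\operatorname{sgn}(v-y)f(v)\sigma^\circ(v)\,dv .$$
Inserting the pair at $(x,x')$ changes (18) by
$$D(x,x')=-2[F_1(x')-F_1(x)]\,[\beta_y(f_2)+2F_2(y)-F_2(x)-F_2(x')]-(1\leftrightarrow2).$$
Removing the two blocked jumps and adding annihilation therefore contributes
$$-D(x+1,x')-D(x,x'-1)+(2-k)D(x,x')=-2ka\,[f_1(y)\beta_y(f_2)-f_2(y)\beta_y(f_1)]+\mathcal R .$$
Taylor's formula bounds $\mathcal R$ by a constant times the maximum near $y$ of $|f_1''|\,\|f_2\|_{L^1}+|f_1||f_2'|+(1\leftrightarrow2)$.

Let $J_t(x)$ be $k$ times the density of contacts, weighted by $\operatorname{sgn}(x)\sigma^\circ(y)\sigma^\circ(y+x)$. It is odd in $x$, and $J_t\prec t^{-3/2}$ by Lemma 1.

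Take an even Schwartz function $g$ of integral 1 with Fourier support in $[-1,1]$. Lemma 1 gives $\mathbb EQ(g,g')=2\rho+O(t^{-3/2+\delta})$. Use $(e^{\tau\Delta}g,e^{\tau\Delta}g')$ as test functions at time $t-\tau$. At time 0 the expectation is $2\rho_0(t)+O(t^{-3/2})$, because $\sigma$ is then antiperiodic. Also $(e^{2\tau\Delta}(g*g))'$ differs from $G_\tau'$ by $O(\tau^{-3/2})$ in $L^1$ for $\tau\ge1$. Dynkin's formula now yields
$$\rho(t)=\rho_0(t)-2a\int_0^t\!\!\int J_s(x)G_{t-s}'(x)\,dx\,ds+O(t^{-3/2+\delta}).\tag{19}$$

### B. The contact term

Let $f_1,\dots,f_4$ be Gaussians of height 1 and width comparable to $\sqrt t$. Equation (18) and de Bruijn's Pfaffian identity [14] give
$$\operatorname{Pf}[Q(f_l',f_m')]=16\sum_{i_1<\dots<i_4}\varepsilon_{i_1}\cdots\varepsilon_{i_4}\det[f_l(X_{i_m})].$$
Evolve the $f_l$ by $e^{\tau\Delta}$ back to time $\sqrt t$. The right side shows that this exactly compensates the unrestricted motion. The left side shows that a contact at $y$ contributes $O(\sum_l|f_l'|)$, evaluated near $y$. The total contact contribution is thus $\prec t^{-1/4}$.

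At time $\sqrt t$, Lemma 2 and the antiperiodicity of the mean of $\sigma$ give $\mathbb E(\int_x^\infty f_l'\sigma)^2\prec t^{-1/4}$. The product $\sigma\sigma$ may therefore be dropped from $Q$ there. Consequently the type 0 four-point function, tested against such determinants, equals
$$\tfrac1{16}\,\partial_1\partial_2\partial_3\partial_4\mathcal N_t,\qquad \mathcal N_t=\operatorname{Pf}[U_t(x_j-x_i)],\tag{20}$$
up to $O(t^{-1/9})$. This is the Pfaffian known for instantaneous reactions [6,7].

To express $J$ through (20), center the contact at 0. Let $\chi$ be a smooth cutoff on scale $R=t^{1/2+\delta}$, equal to 1 on $[-R,R]$. For $0<x<R/2$, summation over the other particles gives
$$\sigma^\circ(0)=2\sum_{X_i<0}\varepsilon_i\chi(X_i)+\int_{-\infty}^0\chi'\sigma,\qquad
\sigma^\circ(x)=-2\sum_{X_j>x}\varepsilon_j\chi(X_j)-\int_0^\infty\chi'\sigma .$$
The two integrals contribute negligibly, by Lemma 2 and antiperiodicity. Thus $J_t(x)$ is $4k$ times the type 0 four-point function with its middle pair in contact, summed over the outer particles. Passing to reduced coordinates costs a relative error $\prec t^{-1/2}$.

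Apply (8) with $T=t/2$. All vertices are small, and $p_T$ is to leading order the determinant of heat kernels. The boundary condition (B1) below gives $kp_T=(\partial_3-\partial_2)p_T$ to leading order at contact. Since (20) is an antisymmetric solution of the heat equation, $J_t$ may be replaced by the odd function given for $x>0$ by
$$\begin{aligned}J_t^0(x)&=\frac14\int_{-\infty}^0\!dx_1\!\int_x^\infty\!dx_4\,(\partial_3-\partial_2)\partial_1\partial_2\partial_3\partial_4\mathcal N_t\Big|_{x_2=x_3=0}\\&=-\rho_0(t)U_t''(x)-\tfrac12\rho_0'(t)[1-U_t(x)].\end{aligned}$$
Precisely, for some $\delta_0>0$ and all odd Schwartz functions $\varphi$,
$$\int(J_t-J_t^0)(x)\,\varphi(x/\sqrt t)\,dx=O(t^{-1-\delta_0}),\tag{21}$$
with a constant bounded by a seminorm of $\varphi$.

### C. The time integral

Fix a small $\eta>0$. The range $t-s\le t^{1-\eta}$ contributes $\prec t^{-1-\eta/2}$ to (19).

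For $s\le t^{1-\eta}$, Lemma 2 makes $\operatorname{sgn}(x)J_s(x)$ antiperiodic beyond $|x|=(1+s)^{1/2+\delta}$, up to a rapidly decreasing error. Integrate by parts twice there, and use $|G_{t-s}'(x)|\le C|x|t^{-3/2}$ elsewhere. The inner integral is then $\prec(1+s)^{-1/2}t^{-3/2}$, so this range also contributes $\prec t^{-1-\eta/2}$.

In the remaining range (21) applies, with seminorms at most $t^{C\eta}$. Gaussian convolution gives
$$\int J_s^0G_{t-s}'=-\frac{\rho_0(s)\rho_0(t)}{2t}+\rho_0'(s)\,[\rho_0(t-s)-\rho_0(t)].$$
Each of the two terms integrates over $0<s<t$ to $-\rho_0(t)^2$, and the end ranges again contribute $o(1/t)$. Hence
$$\rho=\rho_0+4a\rho_0^2+o(1/t).$$
Dividing by $h$ and restoring the original time unit proves (2).

## V. Conclusions

Both models have complete large-time expansions at every diffusion rate. The early history enters only through constants, as in (17). We have not determined the polynomials $P_j$ for $j\ge3$, and we claim neither convergence of the expansion nor uniformity in $\gamma$.

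Termwise differentiation gives the effective exponent studied in Ref. [3]:
$$-\frac{d\ln(1-\theta)}{d\ln t}=\frac12+\frac{2h\gamma-1}{h\sqrt{2\pi\gamma t}}+o(t^{-1/2}).$$
This slowly decaying correction changes sign at $\gamma=1/2$ for monomers and at $\gamma=1/4$ for dimers. It is consistent with the series estimates of Ref. [3], which cross $1/2$ between $\gamma=0.4$ and $0.5$ for monomers and near $\gamma=0.2$ for dimers. The $1/t$ term is absent from the solvable approximation of Ref. [11].

## Appendix A: The a priori estimates

**Proof of Lemma 1.** The attempted jumps of different particles define independent random walks, which we continue after annihilation. Blocked attempts and death occur at rates in the ratio $1:k$. The number of blocked attempts in a particle's lifetime therefore has a geometric tail.

Outside a negligible event, every relevant particle stays within $O(\ln^2t)$ of its walk and moves at most $t^{1/2+\delta}$. If $n$ particles survive, their walks consequently do not meet after being shifted apart by $O(\ln^2t)$.

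By the Karlin–McGregor formula [15], the probability that $n$ walks go from $v$ to $y$ without meeting is the determinant of their transition probabilities. Use its Fourier representation and the bound
$$|\det(e^{iq_ly_m})|\le C\prod_{l<m}|q_l-q_m|\,|y_l-y_m|.$$
The probability is then at most
$$Ct^{-n/2}\prod_{i<j}\frac{|v_i-v_j|\,|y_i-y_j|}t .\tag{A1}$$

Consider $n$ particles starting in an interval of length $t^{1/2-2\delta}$ and ending in a given interval of length $\sqrt t$. Summing (A1) over their starting and ending points gives $O(t^{n+1-\delta n(n-1)})$, and $n$ is arbitrary. The possible starting points are covered by $O(t^{3\delta})$ such intervals. Hence an interval of length $\sqrt t$ contains $\prec1$ particles outside a negligible event.

Now restart at time $t/2$. There are $\prec1$ choices of particles that can reach $x_1,\dots,x_n$. Split these points into groups at gaps larger than $\sqrt t$, and apply (A1) to each group. Within a group $|v_i-v_j|\prec\sqrt t$, and the groups use independent walks. This gives the lemma. ∎

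**Proof of Lemma 2.** Construct the process from Poisson clocks attached to sites. Compare two copies that share the clocks to the left of 0 and have independent clocks elsewhere. Put $R=g/2$. Let $\xi$ be the leftmost site where the copies differ, stopped on reaching $-R$.

Exactly one copy has a particle at $\xi$. For $h=2$, alternation of signs shows that the other copy has none at $\xi+1$. While $\xi<-5$, there are two cases.

- If the particle at $\xi$ has no contact, only its left jump can decrease $\xi$, and it does so by $h$. Its right jump has the same rate and increases $\xi$ by at least $h$.
- If it has a contact, $\xi$ decreases by bounded amounts at a bounded rate, while the particle annihilates at rate at least $k$.

Thus, during each excursion below $-5$, the decrease of $\xi$ is bounded by the oscillation of a symmetric walk plus a multiple of the number of contact events.

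The following bounds fail with probability $O(R^{-K})$. The walk oscillates by $o(R)$, since $g\ge t^{1/2+\delta}$. There are $O(\sqrt R)$ contact events before time $\sqrt R$. By the preceding proof, at most $R^{7/8}$ particles alive at that time can visit $[-R-1,0]$ before time $t$. Each contact event is an annihilation with probability bounded below, so there are only $O(R^{7/8})$ later ones. Hence $\xi$ does not reach $-R$.

The same argument applies on the right. The true configurations on the two half-lines therefore agree, up to the stated error, with those of two independent copies. ∎

## Appendix B: The propagator

We prove Lemma 4. The operator $H$ acts as the free Laplacian on functions satisfying, for each adjacent pair of coordinates,
$$f(\dots,v,v,\dots)+f(\dots,v+1,v+1,\dots)=(2-k)f(\dots,v,v+1,\dots).\tag{B1}$$
The Bethe functions [16]
$$b_q(z)=\sum_\pi\operatorname{sgn}\pi\,S(\pi q)\,e^{i(\pi q)\cdot z},\qquad
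S(q)=\prod_{l<m}\big[1+e^{i(q_l+q_m)}-(2-k)e^{iq_l}\big],$$
satisfy (B1), as one sees by pairing permutations that differ by an adjacent transposition. Their eigenvalue is $-\omega(q)$, with $\omega=\sum_l(2-2\cos q_l)$. The modulus $|S|$ is symmetric. Since $k>0$, it is nonzero on a small cube about 0.

**Wave packets.** On the ordered part of this cube define
$$\mathcal W\phi=(2\pi)^{-n/2}\int\phi(q)\,\frac{b_q}{|S(q)|}\,dq .$$
This is an isometry into $\ell^2(W_n)$. Indeed, self-adjointness of $H$ gives $\|\mathcal W\phi\|=\|\mathcal W(e^{-is\omega}\phi)\|$. For smooth compactly supported $\phi$ and $s\to\infty$, the term $\pi$ concentrates at velocities $2\sin(\pi q)_l$. These are ordered only for the identity, so the norm tends to $\|\phi\|$.

Let $0\le\chi\le1$ be smooth, symmetric, supported in the cube and equal to 1 near 0. Define $p_\tau=\mathcal W\chi e^{-\tau\omega}\mathcal W^*$. Then
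$$p_\tau(z,y)=\int\chi(q)e^{-\tau\omega(q)}\,\frac{b_q(z)e^{-iq\cdot y}}{S(q)}\,\frac{dq}{(2\pi)^n}.$$
Rescaling $q$ by $L$ gives (5).

As a function of $z$, this kernel is a fixed finite combination of shifts of an antisymmetric function that is smooth on scale $L$. Group the coordinates at gaps larger than $L$. Divided differences within each group produce the factor $\Omega_{1+\tau}(z)$, which proves (6).

**A gap for the remainder.** Let $\mathcal E(f)=\langle f,-Hf\rangle$, and extend $f$ by zero to $\mathbb Z^n$. Because of the killing term, $\mathcal E(f)$ controls $\|\nabla f\|^2$. The identity term in $\langle f,p_0f\rangle$ therefore differs from $\|f\|^2$ by $O(\mathcal E(f))$.

Let $d(z)$ be the smallest gap of $z$. For ordered $z,y$ and $\pi\ne\mathrm{id}$,
$$|\pi z-y|\ge|z-y|,\qquad|\pi z-y|\ge\tfrac12[d(z)+d(y)].$$
The other terms are consequently bounded by $C\sum_z d(z)^{-4}|f(z)|^2$. This is $O(\mathcal E(f))$: join $z$ to a contact by closing its smallest gap, and apply Cauchy–Schwarz along that path. Thus
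$$\|f\|^2-\langle f,p_0f\rangle\le C\mathcal E(f).$$
It follows that $-H$ has a spectral gap on the invariant subspace $\ker\mathcal W^*$. On the range of $\mathcal W$, $\omega$ is bounded below wherever $\chi\ne1$. Hence $\|R_\tau\|\le e^{-c\tau}$.

**Locality of the remainder.** Regard $R_\tau(z,z+v)$ as a function of $v$ and the gaps $g_j$. For $|v|\le C\tau$ use the exponential bound. For larger $|v|$ use Poisson tails for $e^{\tau H}$ and (5) for $p_\tau$. This gives rapid decrease in $\tau$ and $v$.

The difference in $g_j$ decreases rapidly in $g_j$ for the same reasons. A path feels this gap only if some particle travels a distance comparable to $g_j$. In (5), the permutations preserving the two sides of the gap give terms independent of $g_j$, and all other terms decay.

Let $E_j$ now denote the limit $g_j\to\infty$. The functions
$$R^I=\prod_{j\in I}(1-E_j)\prod_{j\notin I}E_j\,R$$
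give the required decomposition. Time derivatives obey the same bounds, since $\partial_\tau R=HR$. ∎

## Appendix C: Sums with several scales

We prove Lemma 5. Choose an integer basis adapted to the flag of sublattices $\mathbb Z^d\cap\ker\ell_0\cap\dots\cap\ker\ell_i$. In the resulting blocks of coordinates $x^0,\dots,x^{l+1}$, the map $\ell_i$ depends only on $x^0,\dots,x^i$ and is injective in $x^i$.

Put $x^i=L_i\xi^i$. Each argument $\ell_ix/L_i$ becomes linear in $\xi$, with coefficients that are monomials in $u$. By the triangular structure, the summand is a Schwartz function of $\xi$, smooth in $u\in[0,1]^{l+1}$.

By Poisson summation, the normalized Riemann sum of a Schwartz function is smooth in its mesh sizes, down to zero. The meshes $1/L_i$ are monomials in $u$. Therefore $\Sigma$ is a monomial in the $L_i$ times a smooth function $F(u)$.

If $l=0$, Taylor's formula finishes the proof. Otherwise note that $\prod_iu_i=1/\Lambda$. The Mellin transform in $\Lambda$ of the required integral is
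$$\int_{[0,1]^{l+1}}F(u)\prod_iu_i^{\zeta+q_i-1}\,du,\qquad q_i\in\mathbb Z .$$
Integration by parts continues it meromorphically, with poles only at integers. It also gives the bound $O(|\operatorname{Im}\zeta|^{-l-1})$ in vertical strips. Shifting the inversion contour yields the expansion. ∎
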